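\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\tikzstyle{vertex}=[circle,draw=black,fill=black,inner sep=0,minimum size=3pt]

\begin{document}

\title{Coloring Hasse diagrams of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1977, Bollob\'as proved that Hasse diagrams of finite lattices can have arbitrarily large chromatic number. For general $n$-element posets, the chromatic number is now known to be polynomial in $n$ in the worst case. We prove that for lattices it is only $O(\log^2 n)$. More precisely, $k$ colors suffice for every lattice with fewer than $p(0)+\dots+p(k)$ elements, where $p$ is the partition function. For the greedy coloring, this threshold is sharp up to an additive term of $2$. We also construct $n$-element lattices whose diagrams have chromatic number $\Omega(\log n)$ and girth $\Omega(\log n/\log\log n)$.
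\end{abstract}

\section{Introduction}

The question of how many colors a Hasse diagram may need goes back to {\em lattices}. Its quantitative study, however, has been carried out almost entirely for {\em arbitrary partial orders}. We show that the two problems have very different answers.

All posets in this note are finite. An element $y$ of a poset $P$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them. The \emph{cover graph} of $P$ is its undirected Hasse diagram: two elements are adjacent if one covers the other. A nonempty poset is a \emph{lattice} if any two elements have a least upper bound, called their \emph{join}, and a greatest lower bound. Equivalently, it has a least element and any two elements have a join. We write $D(v)=\{u\in P: u\le v\}$.

Answering a question of Burmeister and Rival, Bollob\'as~\cite{Bo77} constructed lattices whose cover graphs have arbitrarily large girth and chromatic number. His construction gives chromatic number $\Omega(\log n/\log\log n)$ on $n$ elements (see~\cite{PaT19}). Other cover graphs of large chromatic number were found in~\cite{NeR79,KrN91}.

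Pach and Tomon~\cite{PaT19} were led to the problem by disjointness graphs of curves. They obtained cover graphs of girth at least $r$ and chromatic number $\Omega(\frac1r\log n)$. They also proved the upper bound $\lfloor\log_2 n\rfloor+1$ for \emph{uniquely generated} posets, in which any two comparable elements are connected by exactly one chain of covers. Soon afterwards, Suk and Tomon~\cite{SuT21} discovered that general posets behave quite differently: their cover graphs can have chromatic number $\Omega(n^{1/4})$, and some positive power of $n$ can be reached for every fixed girth. Even for $2$-dimensional posets, the chromatic number can be $\exp(\Omega(\sqrt{\log n}))$, by a recent result of Tomon~\cite{To26}.

These larger lower bounds do not apply to lattices. As far as we know, the best upper bound for lattices has been $O(\sqrt{n/\log n})$, which holds for all triangle-free graphs by~\cite{AKS80}. Sparsity is of little help here, since the cover graph of the lattice of subspaces of a projective plane has minimum degree of order $\sqrt n$. Our main result replaces this polynomial bound by a polylogarithmic one.

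\begin{theorem}\label{thm:main}
The cover graph of every $n$-element lattice has chromatic number at most
$$\left(\frac{3}{2\pi^2}+o(1)\right)\ln^2 n.$$
\end{theorem}

Thus, the polynomial constructions cannot be adapted to lattices, not even by adding polynomially many new elements. For instance, if the cover graph of a lattice contains the $N$-vertex graph of Suk and Tomon as a subgraph, then the lattice has $\exp(\Omega(N^{1/8}))$ elements.

We deduce Theorem~\ref{thm:main} from an exact result for a wider class of posets. For a positive integer $s$, call $P$ \emph{$s$-thin} if the following holds: whenever $u$ and $x$ have a common upper bound and $u\not\le x$, at most $s$ of the elements covered by $u$ belong to $D(x)$. Lattices and uniquely generated posets are $1$-thin (Lemma~\ref{lemma:thin}).

The \emph{greedy coloring} $g$ of $P$ is defined from the bottom up: $g(v)$ is the smallest nonnegative integer that is not the color of an element covered by $v$. It is a proper coloring of the cover graph, also known as the Sprague--Grundy function of the diagram. Let $p(i)$ be the number of partitions of the integer $i$, with $p(0)=1$, and put
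$$Q(k)=p(0)+p(1)+\dots+p(k).$$

\begin{theorem}\label{thm:greedy}
(i) If $v$ is an element of an $s$-thin poset and $g(v)\ge sk$, then $|D(v)|\ge Q(k)$. In particular, the cover graph of an $s$-thin poset with fewer than $Q(k)$ elements is $sk$-colorable.

(ii) For every $k\ge1$, there is a $1$-thin poset with $Q(k)$ elements, and a lattice with $Q(k)+2$ elements, on which the greedy coloring uses $k+1$ colors.
\end{theorem}

By the theorem of Hardy and Ramanujan~\cite{HaR18}, we have $\ln p(k)=(1+o(1))\pi\sqrt{2k/3}$. If $k$ is the largest integer with $Q(k)\le n$, then $p(k)\le n$, so $k\le(\frac{3}{2\pi^2}+o(1))\ln^2n$. By part (i), $s(k+1)$ colors suffice for every $s$-thin poset with $n$ elements. The case $s=1$ gives Theorem~\ref{thm:main}. The general case says something about all posets: if an $n$-vertex cover graph has chromatic number $\chi$, then there are elements $u\not\le x$ such that $\Omega(\chi/\log^2 n)$ of the elements covered by $u$ lie in $D(x)$.

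The idea of bounding $g(v)$ in terms of $|D(v)|$ is taken from~\cite{PaT19}. In a uniquely generated poset, the sets $D(u)$, where $u$ is covered by $v$, are pairwise disjoint. This gives $|D(v)|\ge2^{g(v)}$, which is the number of \emph{ordered} partitions with sum at most $g(v)$. In a lattice, these sets may almost coincide, and the main point of our proof is to control their overlap. The effect is that ordered partitions get replaced by unordered ones.

Our last result is a lower bound. It improves the bound of Bollob\'as for lattices, and it removes the factor $\frac1r$ from the bound of Pach and Tomon for uniquely generated posets.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an $n$-element lattice whose cover graph has girth at least $\frac{\ln n}{10\ln\ln n}$ and chromatic number at least $\frac{1}{150}\ln n$. There is also an $n$-element uniquely generated poset with the same two properties.
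\end{theorem}

The girth here is optimal up to a constant factor. Indeed, a graph of chromatic number $\Omega(\log n)$ has a subgraph of minimum degree $\Omega(\log n)$, and such a subgraph on at most $n$ vertices contains a cycle of length $O(\log n/\log\log n)$.

Theorems~\ref{thm:main} and~\ref{thm:lower} show that the largest chromatic number of the cover graph of an $n$-element lattice is $(\log n)^{\Theta(1)}$. We have not determined the exponent, which lies between $1$ and $2$. Our results also leave open the conjecture of Suk and Tomon~\cite{SuT21} that, for some $\varepsilon>0$, all large $n$-vertex cover graphs have chromatic number at most $n^{1/2-\varepsilon}$.

\section{Coloring lattices with few colors}

This section contains the proof of Theorem~\ref{thm:greedy}. We will repeatedly use that two distinct elements covered by the same element are incomparable.

\begin{lemma}\label{lemma:thin}
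A poset in which any two elements have a join is $1$-thin. So is every uniquely generated poset.
\end{lemma}

\begin{proof}
First, assume that joins exist. Suppose that $u$ covers two distinct elements $a$ and $b$, both of which belong to $D(x)$. Their join $c$ satisfies $a\le c\le u$, and $c\ne a$ because $b\not\le a$. Since $u$ covers $a$, we get $c=u$. As $x$ is an upper bound of $a$ and $b$, it follows that $u\le x$.

Next, let $P$ be uniquely generated, let $u,x\le v$, and assume $u\not\le x$. Suppose that $u$ covers some $a\in D(x)$. There is a chain of covers from $a$ to $v$ through $u$, and there is one through $x$. They coincide, and every element of this chain other than $a$ is at least $u$. Hence, $a=x$, so there is at most one such element $a$.\hfill$\Box$
\end{proof}

\textit{Proof of Theorem \ref{thm:greedy}, part (i).} For integers $k,m\ge0$, let $Q(k,m)$ denote the number of partitions whose sum is at most $k$ and whose parts are all larger than $m$. The empty partition is included, so $Q(k,0)=Q(k)$, and $Q(k,m)=1$ for $k\le m$.

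Let $k>m$. The smallest part of a nonempty partition counted by $Q(k,m)$ is $m+j$ for some $1\le j\le k-m$. Removing one copy of this part leaves an arbitrary partition with sum at most $k-m-j$ and with all parts larger than $m+j-1$. Therefore,
\begin{equation}\label{equ:rec}
Q(k,m)=1+\sum_{j=1}^{k-m}Q(k-m-j,\,m+j-1).
\end{equation}

Fix the element $v$. For $u\in D(v)$ and $X\subset D(v)$, set
$$R(u,X)=D(u)\setminus\bigcup_{x\in X}D(x).$$
We prove the following statement for all integers $k,m\ge 0$.
\begin{quote}
$(*)$ \emph{If $g(u)\ge sk$, $|X|\le m$, and $u\not\le x$ for every $x\in X$, then $|R(u,X)|\ge Q(k,m)$.}
\end{quote}
Part (i) is the special case $u=v$, $X=\emptyset$, $m=0$.

We use induction on $k$, for all $m$ simultaneously. If $k\le m$, then $(*)$ holds because $u\in R(u,X)$. This includes the case $k=0$.

Let $k>m$. Since $g(u)\ge sk$, for each of the colors $0,1,\dots,sk-1$ we can select one element of that color covered by $u$. Discard every selected element that belongs to $D(x)$ for some $x\in X$. For each $x\in X$, the elements $u$ and $x$ have the common upper bound $v$, and $u\not\le x$. As the poset is $s$-thin, we discard at most $sm$ elements altogether. Hence, at least $s(k-m)\ge k-m$ of them remain.

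Let $u_1,\dots,u_{k-m}$ be the remaining elements with the $k-m$ largest colors, listed in decreasing order of color. A selected element whose color exceeds $g(u_j)$ is either discarded or one of $u_1,\dots,u_{j-1}$. Thus, $sk-1-g(u_j)\le sm+j-1$, which gives
$$g(u_j)\ge sk-sm-j\ge s(k-m-j).$$

Put $X_j=X\cup\{u_1,\dots,u_{j-1}\}$, so that $X_j\subset D(v)$ and $|X_j|\le m+j-1$. We have $u_j\not\le x$ for every $x\in X_j$, because $u_j$ was not discarded and is incomparable with $u_1,\dots,u_{j-1}$. The induction hypothesis now yields
$$|R(u_j,X_j)|\ge Q(k-m-j,\,m+j-1).$$

Each set $R(u_j,X_j)$ is contained in $R(u,X)\setminus\{u\}$. These sets are pairwise disjoint: for $i<j$, the set $R(u_i,X_i)$ is contained in $D(u_i)$, while $R(u_j,X_j)$ avoids $D(u_i)$. Counting $u$ as well and using (\ref{equ:rec}), we obtain
$$|R(u,X)|\ge1+\sum_{j=1}^{k-m}Q(k-m-j,\,m+j-1)=Q(k,m).$$
This proves $(*)$.\hfill$\Box$

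\bigskip

\textit{Proof of Theorem \ref{thm:greedy}, part (ii).} Regard a partition $\lambda$ as a multiset of positive integers, and denote its sum by $|\lambda|$. Let $\Pi_k$ consist of the $Q(k)$ partitions with $|\lambda|\le k$, where $\lambda\le\mu$ if and only if $\mu$ is a submultiset of $\lambda$; see Figure~\ref{figure1}. The join of two partitions is their intersection as multisets, so $\Pi_k$ is $1$-thin by Lemma~\ref{lemma:thin}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=1.3,yscale=0.95]
\node[vertex,label=above:{$\emptyset$ \ (3)}] (e) at (2,3) {};
\node[vertex,label=left:{$1$ \ (2)}] (a) at (0.5,2) {};
\node[vertex,label=right:{$2$ \ (1)}] (b) at (2,1) {};
\node[vertex,label=below:{$3$ \ (0)}] (c) at (4.2,0) {};
\node[vertex,label=left:{$1{+}1$ \ (1)}] (aa) at (-0.3,1) {};
\node[vertex,label=below:{$2{+}1$ \ (0)}] (ab) at (1.4,0) {};
\node[vertex,label=below:{$1{+}1{+}1$ \ (0)}] (aaa) at (-0.8,0) {};
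\draw (e)--(a)--(aa)--(aaa);
\draw (e)--(b)--(ab)--(a);
\draw (e) to[bend left=15] (c);
\end{tikzpicture}
\caption{The poset $\Pi_3$, with the greedy colors in parentheses.}
\label{figure1}
\end{center}
\end{figure}

The elements covered by $\lambda$ are obtained by adding a single part $i$ to $\lambda$, where $1\le i\le k-|\lambda|$. We claim that $g(\lambda)=k-|\lambda|$. Indeed, by induction on $k-|\lambda|$, the elements covered by $\lambda$ have precisely the colors $0,\dots,k-|\lambda|-1$. In particular, the empty partition receives color $k$.

To obtain a lattice, place two new elements $a_0<a_1$ below all of $\Pi_k$. Any two elements still have a join, and $a_0$ is the least element. We have $g(a_0)=0$ and $g(a_1)=1$. The minimal elements of $\Pi_k$ cover only $a_1$, so they keep the color $0$. Hence, no color in $\Pi_k$ changes.\hfill$\Box$

\bigskip

The cover graph of $\Pi_k$ is bipartite, as the parity of the number of parts shows. So part (ii) does not show that Theorem~\ref{thm:main} is tight. It shows that any improvement of its leading term requires a different coloring.

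\section{Lattices with large girth and chromatic number}

We now turn to Theorem~\ref{thm:lower}. Like Bollob\'as~\cite{Bo77}, we start with a random graph and destroy the unwanted cycles by the deletion method of Erd\H os~\cite{Er59}. The layered model and the estimate for independent sets follow Pach and Tomon~\cite{PaT19}. Their edge probabilities grow exponentially with the distance between the layers. Ours grow only polynomially, and this is what allows the larger girth.

We need a standard fact about subdividing an edge of a cover graph.

\begin{lemma}\label{lemma:subdivide}
Suppose that $y$ covers $x$ in a lattice. Add a new element $z$, which is larger than exactly the elements of $D(x)$ and smaller than exactly the elements $w\ge y$. Then the resulting poset is a lattice, and its cover graph is obtained by subdividing the edge $xy$ with $z$.
\end{lemma}

\begin{proof}
The order among the old elements does not change. If $a<z<b$, then $a\le x<y\le b$, so $xy$ is the only old edge that is lost. The only new edges are $xz$ and $zy$.

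If $z$ is an upper bound of two old elements, then so is $x$. Therefore, their old join is still their join. The join of $z$ and an old element $w$ is $z$ if $w\le x$, and it is the old join of $y$ and $w$ otherwise. The least element does not change.\hfill$\Box$
\end{proof}

\textit{Proof of Theorem \ref{thm:lower}.} Let $n$ be large, and set
$$k=\left\lfloor\frac{\ln n}{20}\right\rfloor,\qquad r=\left\lceil\frac{\ln n}{10\ln\ln n}\right\rceil,\qquad m=k^{4r}+2k^46^{4k}.$$
Since $k^{4r}\le n^{0.4}\ln^4n$ and $6^{4k}\le n^{0.36}$, we have $m\le n^{0.45}$.

Take pairwise disjoint $m$-element sets $A_1,\dots,A_k$, which we call \emph{layers}. For $i<j$, make each pair in $A_i\times A_j$ an edge with probability $(j-i)^3/m$, independently of all other pairs. Let $G$ be the graph obtained in this way.

A path in $G$ is \emph{monotone} if the indices of the layers of its vertices increase. A \emph{peak} of a cycle is a vertex whose two neighbors on the cycle both lie in lower layers. A cycle with $q$ peaks splits into $2q$ monotone paths. Call a cycle \emph{bad} if it is shorter than $r$ or has at most two peaks. We show that, with positive probability, $G$ has both of the following properties:
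\begin{enumerate}
\item every independent set has at most $7m$ vertices,
\item there are at most $3m$ bad cycles.
\end{enumerate}

For property 1, fix $i<j$. If $X\subset A_i$ and $Y\subset A_j$ satisfy $|X||Y|\ge3m^2/(j-i)^3$, then the probability that no edge runs between them is at most $e^{-3m}$. There are at most $k^24^m$ choices for $i,j,X,Y$, and $k^24^me^{-3m}<\frac13$. Hence, with probability larger than $\frac23$, every such pair $X,Y$ is connected by an edge.

Assume that this is the case, and suppose that $I$ is an independent set with more than $7m$ vertices. Write $I_i=I\cap A_i$, and let $h$ be the smallest index with $|I_1|+\dots+|I_h|\ge3m$. This sum is less than $4m$, so $|I_{h+1}|+\dots+|I_k|>3m$. For each $l$, at most $l$ pairs $(i,j)$ satisfy $i\le h<j$ and $j-i=l$. Consequently,
$$9m^2\le\sum_{i\le h<j}|I_i||I_j|\le3m^2\sum_{l=1}^{\infty}\frac{l}{l^3}<6m^2,$$
a contradiction. Thus, property 1 holds with probability larger than $\frac23$.

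For property 2, fix a sequence $i_1,\dots,i_t$ of layer indices, and put $i_{t+1}=i_1$. There are at most $m^t$ ways to choose vertices from these layers. Hence, the expected number of cycles that visit the layers in this order is at most
\begin{equation}\label{equ:weight}
m^t\prod_{a=1}^t\frac{|i_{a+1}-i_a|^3}{m}=\prod_{a=1}^t|i_{a+1}-i_a|^3.
\end{equation}
There are $k^t$ sequences of length $t$, and (\ref{equ:weight}) is at most $k^{3t}$. So the expected number of cycles shorter than $r$ is at most $\sum_{t<r}k^{4t}\le k^{4r}$.

Now consider cycles with $q$ peaks, traversed starting from a peak. The layers of the $2q$ endpoints of the monotone paths can be chosen in at most $k^{2q}$ ways. For each of these paths, the set of layers visited by its inner vertices can be chosen in at most $2^k$ ways. As $l^3\le3^l$ for every positive integer $l$, the edges of one monotone path contribute a factor of at most $3^k$ to (\ref{equ:weight}). Therefore, the expected number of cycles with one or two peaks is at most
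$$(k6^k)^2+(k6^k)^4\le2k^46^{4k}.$$
Altogether, the expected number of bad cycles is at most $m$. By Markov's inequality, property 2 holds with probability at least $\frac23$.

\smallskip

Fix a graph $G$ with both properties, and delete one vertex from each bad cycle. The remaining graph $G'$ has at least $(k-3)m$ vertices and girth at least $r$. By property 1, its chromatic number is at least $\frac{k-3}{7}\ge\frac{1}{150}\ln n$.

Define a poset $P$ on $V(G')$ by letting $x<y$ if $G'$ has a monotone path from $x$ to $y$ with at least one edge. This path is unique. Otherwise, following two such paths from the vertex where they first separate to the next vertex where they meet, we would find a cycle with one peak. It follows that $G'$ is the cover graph of $P$, and that $P$ is uniquely generated. Since $|P|\le km\le n$, adding isolated elements gives the required uniquely generated poset.

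Next, we show that any two elements $x,y\in P$ that have a common upper bound have a join. If not, then they have two distinct minimal common upper bounds $a$ and $b$, and these are incomparable. Let $x'$ be the last common vertex of the monotone paths from $x$ to $a$ and from $x$ to $b$. Define $y'$ in the same way for $y$. As $a$ and $b$ are incomparable, both $x'$ and $y'$ lie strictly below both $a$ and $b$.

Consider the four monotone paths from $x'$ and $y'$ to $a$ and $b$. The two paths starting at $x'$ share only $x'$, and the two starting at $y'$ share only $y'$. Suppose that a vertex lies on a path starting at $x'$ and also on one starting at $y'$. Then it is a common upper bound of $x$ and $y$. By the minimality of $a$ and $b$, it is the upper endpoint of both paths. Hence, the four paths form a cycle whose only peaks are $a$ and $b$. This is impossible, because $G'$ has no bad cycle.

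Therefore, adding to $P$ a new least element and a new greatest element produces a lattice. Its cover graph consists of $G'$ and at most $2km$ edges incident to the two new elements. Subdivide each of these edges $r$ times, using Lemma~\ref{lemma:subdivide}. The resulting lattice has at most $(2r+1)km+2\le n$ elements, and by further subdividing one of the new edges we reach exactly $n$.

The cover graph of this lattice contains $G'$, so its chromatic number is at least $\frac1{150}\ln n$. A cycle that is not contained in $G'$ runs through an entire subdivided edge, so the girth is at least $r$.\hfill$\Box$

\end{document}
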